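\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\tilde G}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\tovia}{\rightsquigarrow}

\begin{document}
\title{\bf Fluctuations of the strong giant\\ in a random digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a digraph on $n$ vertices whose outdegrees are drawn independently
from a distribution $F$ with mean $\mu>1$, and whose arcs have uniform
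destinations. Penrose found the size of its giant strong component to first
order. We find the fluctuations. For fixed $F$ we determine exactly when a
central limit theorem holds on the scale $\sqrt n$. For $F$ varying with $n$,
under a second moment condition, we show that the central limit theorem holds
if and only if $n(\mu-1)^3\to\infty$. We obtain it jointly for vertices and
arcs, with explicit covariances, and so prove a conjecture of Pittel and Poole.
We also treat heavy tails, which give stable limits, and we replace Penrose's
bound on the outdegrees by a necessary and sufficient condition.
\end{abstract}

\section{Introduction}

Let $F$ be a probability distribution on $\Z_+:=\{0,1,2,\ldots\}$, and let
$\xi_1,\ldots,\xi_n$ be independent with law $F$. We study the two random
digraphs on $[n]:=\{1,\ldots,n\}$ considered by Penrose \cite{Pen}. In
$G_{n,F}$, vertex $i$ sends $\xi_i$ arcs to independent uniform destinations in
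$[n]$. In $\tG_{n,F}$, it sends arcs to a uniformly chosen set of
$\min(\xi_i,n-1)$ other vertices. Different vertices choose independently.
We always delete loops and merge parallel arcs. A point mass $F$ gives the
random $k$-out digraph. If $F$ is binomial with parameters $n-1$ and $p$, then
$\tG_{n,F}$ is the digraph $\cD(n,p)$ with independent arcs. We write
$\cD(n,m)$ for a uniform random digraph with $m$ arcs.

Write $i\tovia j$ if $j$ can be reached from $i$ along a directed path,
possibly of length zero. The strong components are the classes of mutually
reachable vertices. Let $L_1$ and $L_2$ be the numbers of vertices in the
largest two, and let $A_1$ be the number of arcs in the largest. The {\em core}
is the largest subgraph in which all indegrees and outdegrees are positive.

The main theorem of \cite{Pen} says that $L_1=n\sigma\rho+o_P(n)$ and
$L_2=o_P(n)$. Here $\sigma$ and $\rho$ are the survival probabilities of
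branching processes whose offspring laws are $F$ and the Poisson law with the
same mean. That paper also lets $F$ vary with $n$, provided that the outdegrees
have a deterministic bound which is $o(n)$.

In Theorem \ref{thfixed} we identify the fixed distributions $F$ for which
$L_1$ obeys a central limit theorem on the scale $\sqrt n$. Theorem
\ref{thrange} gives a central limit theorem throughout the supercritical range.
Theorem \ref{thlln} removes the bound on the outdegrees from the law of large
numbers, and Theorem \ref{thgen} describes the fluctuations without any second
moment assumption.

Central limit theorems were known in two special cases. Grusho \cite{Gru}
treated the $k$-out digraph; see also Cai and Devroye \cite{CD}. Pittel and
Poole \cite{PP} treated the vertices and arcs of the giant and of the core, in
$\cD(n,p)$ and $\cD(n,m)$, when the mean degree tends to a constant $c>1$.
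Their covariances are given as integrals. They conjectured that the vertex and
arc counts of the core remain asymptotically Gaussian for mean degree $1+\eps$
with $\eps\gg n^{-1/3}$. Corollary \ref{corPP} proves this, for the giant as
well as the core.

The first order results for $\cD(n,p)$ are due to Karp \cite{Karp} and, near
criticality, to {\L}uczak and Seierstad \cite{LS}. Laws of large numbers for
other digraphs appear in \cite{CF,CP,HP}. For near-critical and critical
digraphs see also \cite{Cou,GS,DX} and the references there. Central limit
theorems for the number of vertices reachable from a given vertex are known
from epidemic theory \cite{ML,CDS}.

\section{Statement of results}

Let $\xi$ have law $F$, with mean $\mu\in(1,\infty]$. For $0<s\le1$ set
\[
h(s):=1-\E(1-s)^\xi,\qquad \lambda(s):=h(s)/s .
\]
Then $\sigma=\sigma(F)$ is the solution in $(0,1]$ of $\lambda(\sigma)=1$.
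For $x>1$ let $\rho(x)$ be the positive solution of $1-\rho=e^{-x\rho}$, with
$\rho(\infty)=1$. Set
\[
\rho:=\rho(\mu),\qquad \eps:=\mu-1,\qquad \delta:=1-h'(\sigma)\in(0,1].
\]
If $\mu<\infty$, set also
\[
r(s):=\mu s-h(s),\qquad \gamma:=\frac{1-\rho}{1-\mu(1-\rho)},\qquad
\chi:=\rho\,(\delta^{-1}+\mu\gamma).
\]
If $\beta:=\E[\xi(\xi-1)]$ is finite, set $\tau:=\sigma\beta+\mu-\mu^2$ and
\[
\Sigma:=(1-\sigma)\begin{pmatrix}\chi^2&\chi\mu\\ \chi\mu&\mu^2\end{pmatrix}
+\begin{pmatrix}\rho\gamma^2\tau+\rho\gamma&\gamma\tau\\
\gamma\tau&\tau/\rho\end{pmatrix}.
\]
All our theorems hold for both $G_{n,F}$ and $\tG_{n,F}$.

\begin{theorem}\label{thfixed}
Let $F$ be any fixed distribution with $\mu\in(1,\infty]$. Then $L_2=O_P(1)$.
Moreover $n^{-1/2}(L_1-n\sigma\rho)$ converges in distribution to a centred,
possibly degenerate, normal law if and only if
\[
\mbox{\rm (a)}\ \ \E\xi^2<\infty\qquad\mbox{or}\qquad
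\mbox{\rm (b)}\ \ \lambda(1/n)-\tfrac12\log n\to\infty .
\]
The limiting variance is $\sigma\Sigma_{11}$ in case {\rm (a)} and
$\sigma(1-\sigma)/\delta^2$ in case {\rm (b)}.
\end{theorem}

For instance, if $\Pr[\xi>x]\sim c/x$, then (b) holds for $c>1/2$ and fails for
$c<1/2$.

From now on $F=F_n$ may vary with $n$, and so may all the quantities defined
above. Unless we say otherwise, $\mu>1$ for each $n$. Given bounded matrices
$\Sigma=\Sigma_n$, we call a sequence of random vectors {\em asymptotically
$\cN(0,\Sigma)$} if it converges in distribution to $\cN(0,\Sigma_\infty)$
along every subsequence on which $\Sigma$ has a limit $\Sigma_\infty$.

\begin{theorem}\label{thrange}
Suppose that $\xi^2$ is uniformly integrable under the laws $F_n$, and that
$\liminf\beta>0$. Then
\[
\frac{L_1-n\sigma\rho}{\sqrt{n\sigma\Sigma_{11}}}\tod\cN(0,1)
\qquad\mbox{if and only if}\qquad n\eps^3\to\infty .
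\]
In that case $L_2=O_P(1/\eps)$, and
\begin{equation}\label{joint}
\frac1{\sqrt{n\sigma}}\Big(L_1-n\sigma\rho,\ \frac{A_1-\mu L_1}{\rho}\Big)
\quad\mbox{is asymptotically }\cN(0,\Sigma).
\end{equation}
Also (\ref{joint}) then holds with $L_1,A_1$ replaced by the numbers of
vertices and arcs of the core.
\end{theorem}

\begin{corollary}\label{corPP}
Let $\eps\to0$ with $n\eps^3\to\infty$, and let $\rho=\rho(1+\eps)$. In
$\cD(n,p)$ with $np=1+\eps$, and in $\cD(n,m)$ with $m=(1+\eps)n$,
\[
\Big(\frac{L_1-n\rho^2}{\sqrt{n\eps}},\
\frac{A_1-L_1-n\eps\rho^2}{\sqrt{n\eps^3}}\Big)
\tod\cN\Big(0,\begin{pmatrix}40&60\\60&92\end{pmatrix}\Big).
\]
The same holds for the core.
\end{corollary}

The entries $40$ and $60$ agree with the expansion as $c\downarrow1$ in the
arXiv version of \cite{PP}. The last entry is reported there as $272/3$,
whereas our closed formula gives $92=276/3$.

We next drop the moment assumptions. Call $(F_n)$ {\em regular} if
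$\liminf\delta/\rho>0$. We shall see that this holds in the setting of Theorem
\ref{thrange}, and whenever $F_n$ converges weakly to a law with mean greater
than $1$. The role of $n\eps^3$ is now played by $n\sigma\rho^2$.

\begin{theorem}\label{thlln}
Suppose that $(F_n)$ is regular and $n\sigma\rho^2\to\infty$. Then
$L_1/(n\sigma\rho)\toP1$ if and only if
\begin{equation}\label{hub}
\rho\big(\lambda(s_n)\big)\sim\rho(\mu),\qquad\mbox{where }
s_n:=1/(n\rho^2).
\end{equation}
In that case $L_2=O_P(1/\rho)$.
\end{theorem}

On the scale $n$ this gives the following sharp form of
\cite[Theorem 2]{Pen}.

\begin{corollary}\label{corlin}
Let $F_n$ be arbitrary laws on $\Z_+$ whose means tend to
$\mu_\infty\in[0,\infty]$. Suppose $F_n$ converges weakly to a law $F$ on
$\Z_+\cup\{\infty\}$ other than the unit mass at $1$. If $F$ has mean at most
$1$, then $L_1/n\toP0$. Otherwise, $L_1/n\toP\sigma(F)\rho(\mu_\infty)$ if and
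only if $\lambda(1/n)\to\mu_\infty$, where $\lambda$ is computed from $F_n$.
\end{corollary}

When the means are bounded, the conditions for the law of large numbers already
suffice to determine the fluctuations. For $0\le\theta\le1/\gamma$ set
\[
K_n(\theta):=n\rho\,r(\sigma\gamma\theta)+\frac{n\sigma\theta^2}{2}
\Big[(1-\sigma)\chi^2+\rho\gamma^2\Big(\frac1{1-\rho}-\mu^2\Big)\Big],
\]
and set $K_n(\theta):=\infty$ for larger $\theta$.

\begin{theorem}\label{thgen}
Suppose that $(F_n)$ is regular with bounded means, that
$n\sigma\rho^2\to\infty$, and that (\ref{hub}) holds. Suppose $a_n>0$ and
$K_n(\theta/a_n)\to K(\theta)\in(0,\infty)$ for every $\theta>0$. Then
\[
\frac{L_1-n\sigma\rho}{a_n}\tod X,\qquad\mbox{where }\
\E e^{-\theta X}=e^{K(\theta)}\quad(\theta>0).
\]
For large $n$ one can always choose $a_n$ with $K_n(1/a_n)=1$. Every
subsequence then has a further subsequence on which such a limit $K$ exists.
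\end{theorem}

\begin{corollary}\label{corstable}
Let $\xi_0$ be a $\Z_+$-valued variable whose tail is regularly varying with
index $-\alpha$, where $1<\alpha<2$. Let $F_n$ be the law of
${\rm Bin}(\xi_0,p_n)$, and suppose that $\mu>1$ and $n\sigma\rho^2\to\infty$.
Define $a_n$ by $n\rho\,r(\sigma\gamma/a_n)=1$. Then
$(L_1-n\sigma\rho)/a_n\tod X$, where $X$ is the $\alpha$-stable variable with
$\E e^{-\theta X}=\exp(\theta^\alpha)$.
\end{corollary}

The choice $p_n=1$ covers fixed $F$, with $a_n=n^{1/\alpha+o(1)}$. If
$\Pr[\xi_0>x]\sim cx^{-\alpha}$, the corollary applies for all
$\eps\gg n^{-(\alpha-1)/(2\alpha-1)}$.

The proofs have three steps. We first delete sinks (vertices of outdegree zero)
until none is left. Pittel and Poole delete both sinks and sources. If only
sinks are deleted, the remaining digraph is again of the form $\tG$, and its
order is a hitting time for a one-dimensional process. Next we show that in this
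digraph the giant differs by only $O_P(1/\rho)$ vertices from the set reachable
from one vertex. Comparisons with reachable sets go back to \cite{Gru,Karp}, and
conditioning on a closed set is used in \cite{CD}. Finally, we read off the
Laplace transform of the size of the reachable set from a Wald identity. The
identity comes from epidemic theory; see Ball \cite{Ball} and Picard and
Lef\`evre \cite{PL}.

We do not obtain a criterion for irregular sequences, but the following example
shows that regularity cannot simply be omitted from Theorem \ref{thlln}. Let
$b=\lceil n^{3/4}\rceil$, and let $F_n$ put mass $1/b$ at $b$ and the rest at
$1$. Then $\sigma=1$, $\mu\to2$ and (\ref{hub}) holds. With probability tending
to $1$, the path from vertex $1$ closes a cycle within $n^{2/3}$ steps, having
met only vertices with $\xi_i=1$. By symmetry $L_1=o_P(n)$. The same example
shows that the unit mass at $1$ has to be excluded as a limit of the laws in the
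uniform statement \cite[Theorem 3]{Pen}.

\section{Proof of Theorem \ref{thgen}}

We write `whp' for `with probability tending to $1$', and $c,C$ for positive
constants that may change from line to line. We pass to subsequences freely.

If $B_s$ has law ${\rm Bin}(\xi,s)$, then $h(s)=\Pr[B_s\ge1]$ and
$r(s)=\E(B_s-1)^+$. Set $g(s):=\Pr[B_s\ge2]=h(s)-sh'(s)$. Then
$g\le\min(h,r)$, and
\begin{equation}\label{ident}
\lambda'(s)=-g(s)/s^2,\qquad g(\sigma)=\sigma\delta,\qquad r(\sigma)=\sigma\eps .
\end{equation}
In particular $\delta\le\min(1,\eps)\le2\rho$. For $0<x\le1$ we have
\begin{equation}\label{scale}
x\le\frac{h(xs)}{h(s)}\le1,\qquad x^2\le\frac{g(xs)}{g(s)}\le1,\qquad
x^2\le\frac{r(xs)}{r(s)}\le x .
\end{equation}
Here we use the concavity of $h$, a further thinning of $B_s$, and the fact that
$r'$ is increasing and concave with $r'(0)=0$. We also use the elementary facts
that, for bounded $\mu>1$,
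\begin{equation}\label{pois}
\rho\asymp\eps\asymp\frac1\gamma=\frac1{1-\rho}-\mu,\qquad
\frac{d\rho}{d\mu}=\rho\gamma,
\end{equation}
and that $\rho\sim2\eps$ and $\gamma\sim1/\eps$ as $\eps\to0$.

Let $h_k$ be the probability that a vertex has an arc into a given set of $k$
other vertices. Put $n'=n$ for $G_{n,F}$ and $n'=n-1$ for $\tG_{n,F}$, and set
$\lambda_k:=n'h_k/k$. Note that $\lambda_k\le\mu$.

\begin{lemma}\label{lemhit}
Uniformly in $F$ and in $2\le k<n$, we have
$\lambda_k=(1+O(1/k))\lambda(k/n)$ and, if $\mu<\infty$, also
$k(\mu-\lambda_k)=(1+O(1/k))\,n\,r(k/n)$.
\end{lemma}

\begin{proof}
Put $s=k/n'$. By (\ref{scale}) it suffices to show that
$0\le h_k-h(s)\le4g(s)/k$. For $G_{n,F}$ the difference is zero. For
$\tG_{n,F}$, let $P_j$ be the probability of missing the set when $\xi=j$. Then
$P_j=0$ for $j>n'-k$, while for $j\le n'-k$,
\[
0\le(1-s)P_j-P_{j+1}=\frac{sjP_j}{n'-j}
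=\frac{sj}{n'}\,\frac{\binom{n'-1-j}{k-1}}{\binom{n'-1}{k-1}}
\le\frac{sj}{n'}(1-s/2)^j .
\]
Multiplying by $(1-s)^{d-1-j}$ and summing over $j<d$ gives
\[
0\le(1-s)^d-P_d\le\frac{s^2}{k}\binom d2(1-s/2)^{d-1}
\le\frac4k\Pr[{\rm Bin}(d,s/2)=2].
\]
Now average over $d$.
\end{proof}

Let $H$ be the digraph left after repeatedly deleting sinks, and let $N$ be its
number of vertices. Every cycle lies in $H$, and hence so do the core and all
strong components with more than one vertex. The next lemma describes $N$ by a
threshold construction in the spirit of Sellke \cite{Sel}. Let
$\kappa_1,\ldots,\kappa_n$ be independent and $[n]$-valued, with
$\Pr[\kappa_i\le k]=h_k$ for $k<n$. Set $Q(k):=\#\{i:\kappa_i<k\}$.

\begin{lemma}\label{lemprune}
$N$ has the law of $\max\{k\in\{0,\ldots,n\}:Q(k)\ge k\}$. Given $N>0$, the
digraph $H$ is, after relabelling, of the form $\tG_{N,F^*}$. Each of its
vertices has an arc into a given set of $k$ others with probability
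$h_k/h_{N-1}$.
\end{lemma}

\begin{proof}
The vertex set of $H$ equals $V$ exactly when each vertex of $V$ has an arc into
$V$, no arc enters $V$ from outside, and there is no cycle outside $V$. The last
two conditions involve only arcs out of $[n]\setminus V$. This proves the
assertions about $H$.

Delete sinks one at a time, always choosing the smallest label. Suppose $k$
vertices remain. Given the sets of sinks seen so far, the out-neighbourhoods of
the current non-sinks are independent, each conditioned only on meeting the
other $k-1$ remaining vertices. So each non-sink is still a non-sink after the
next deletion with probability $h_{k-2}/h_{k-1}$, independently. The number of
non-sinks therefore evolves as $Q(n),Q(n-1),\ldots$, and we stop when it first
equals the number of remaining vertices.
\end{proof}

Set $\nu:=n\sigma$ and $\zeta:=\delta(N-\nu)/\sqrt\nu$.

\begin{lemma}\label{lemN}
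If $\nu\delta^2\to\infty$, then $\zeta$ is asymptotically $\cN(0,1-\sigma)$.
\end{lemma}

\begin{proof}
We may assume $\sigma\to\sigma_\infty$. The process
$\bar Q(k):=Q(k)/(nh_{k-1})$ is a reverse martingale with mean $1$ and variance
$1/(nh_{k-1})-1/n$. By Lemma \ref{lemhit},
$nh_{k-1}=(1+O(1/k))k\lambda(k/n)$. Write $k=\nu+z\sqrt\nu/\delta$. For bounded
$z$ we have $k\sim\nu$, so (\ref{ident}) and (\ref{scale}) give, uniformly,
\begin{equation}\label{lamexp}
\lambda(k/n)=1-(z+o(1))\nu^{-1/2}.
\end{equation}
Since $Q(k)$ is binomial, $\omega:=\sqrt\nu(\bar Q(\lfloor\nu\rfloor)-1)$
converges in distribution to $\cN(0,1-\sigma_\infty)$.

Fix $B>0$. Over the range $|z|\le B$ the variance of $\bar Q$ changes by
$o(1/\nu)$, so by Doob's inequality $\bar Q$ oscillates there by
$o_P(\nu^{-1/2})$. In this range the condition $Q(k)\ge k$ thus reads
$z\le\omega+o_P(1)$, uniformly. Since $\lambda$ is decreasing, $Q(k)\ge k$ for
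some $z>B$ requires $\sup_{k\ge\nu}\sqrt\nu(\bar Q(k)-1)\ge B-o(1)$. By Doob's
inequality this has probability $O(B^{-2})$. Taking account of the constraint
$k\le n$, we get
\[
\zeta=\min\{\omega,\ \delta(n-\nu)/\sqrt\nu\}+o_P(1).
\]
If $\sigma_\infty<1$ the second entry tends to infinity. If $\sigma_\infty=1$
it is nonnegative and $\omega\toP0$. In both cases $\zeta=\omega+o_P(1)$.
\end{proof}

We now study a general digraph $H=\tG_{N,F^*}$, with $N\ge3$ deterministic, whose
outdegree $D$ takes values in $\{1,\ldots,M\}$, where $M:=N-1$. Write $D_v$ for
the outdegree of $v$, and set $\pi:=\Pr[D\ge2]$. Let $R(v):=\{w:v\tovia w\}$ and
$T:=|R(1)|$. A set of vertices is {\em closed} if no arc leaves it. Let $q_k$ be
the probability that a vertex has no arc into a given set of $k$ others, and
define $e_k$ by
\[
1-q_k=(1+e_k)k/M .
\]
Then $0\le e_k\le e_1=\E D-1$. With $x=k/M$ we have
$x+\pi x(1-x)\le1-q_k\le x+\pi(1-x)$, so
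\begin{equation}\label{half}
\pi/2\le e_{\lfloor M/2\rfloor}\le2\pi .
\end{equation}

Explore $R(1)$ by examining discovered vertices one at a time. If the $i$th
vertex examined is $z$, let $\Gamma_i$ be its out-neighbourhood, with the
element $1$, if present, renamed $z$. Continue the sequence with independent
copies when the exploration ends. The $\Gamma_i$ are independent, identically
distributed, exchangeable subsets of $\{2,\ldots,N\}$. Set
\[
U_t:=M-|\Gamma_1\cup\cdots\cup\Gamma_t|,\qquad Z_t:=N-U_t-t .
\]
For $t\le T$, these count the undiscovered vertices and the vertices waiting to
be examined. Thus $Z_0=1$ and $T=\min\{t:Z_t=0\}$. For $1\le k\le M/2$ with
$q_k>0$, and $0\le t\le M$, put $y=y_k:=k/(M-k)$ and
\begin{equation}\label{Wdef}
W_k(t):=q_k^{-t}\,\frac{\binom{M-t}{k}}{\binom Mk}
=(1-ye_k)^{-t}\prod_{i=0}^{t-1}\Big(1-\frac{yi}{M-i}\Big)^+ .
\end{equation}
The second form follows from $(1+y)q_k=1-ye_k$ and
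$(1+y)(1-\frac{k}{M-i})=1-\frac{yi}{M-i}$.

\begin{lemma}\label{lemwald}
We have $\E W_k(T-1)=q_k$. Also, for $I\subseteq\{0,\ldots,M\}$,
\[
\Pr[Z_t\le1\mbox{ for some }t\in I]\le1/\min_{t\in I}W_k(t).
\]
\end{lemma}

\begin{proof}
Counting the $k$-sets missed by $\Gamma_1,\ldots,\Gamma_t$ shows that
$q_k^{-t}\binom{U_t}{k}/\binom Mk$ is a nonnegative martingale with mean $1$. At
the bounded stopping time $T$ it equals $W_k(T-1)/q_k$. When $Z_t\le1$ it is at
least $W_k(t)$. Apply optional stopping and the maximal inequality.
\end{proof}

The next lemma controls the vertices from which little can be reached. For
$0<m\le M$ set
\begin{gather*}
S_m:=\{v:|R(v)|<m\},\qquad \ell_m:=\max\{t<m:Z_t\le1\},\\
\Theta_m:=\Pr[T<m]\,\E T+2\E\ell_m .
\end{gather*}

\begin{lemma}\label{lemsmall}
{\rm (a)} We have $\E|R(1)\cap S_m|\le\Theta_m$. The expected number of arcs
$v\to w$ with $v\in R(1)$, $D_v\ge2$ and $w\in S_m$ is at most
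$2(\E D-1)\Theta_m$.

{\rm (b)} Suppose $\pi>0$, and let $m_0:=\pi M/5$. Then
$\Pr[T<m_0]\le C/(\pi^2N)$ and $\E\ell_{m_0}\le C/\pi$, with $C$ absolute.
\end{lemma}

\begin{proof}
(a) Fix $v$. Let $H_v$ be $H$ without the arcs out of $v$, and write
$R_v(\cdot)$ for reachable sets in $H_v$. Let $w$ be a uniformly chosen
out-neighbour of $v$. Then $w$ is uniform on $[N]\setminus\{v\}$, and $w$, $D_v$
and $H_v$ are independent. The event
$E_v:=\{1\tovia v,\ |R_v(w)|<m\}$ is determined by $w$ and $H_v$. The two
expectations in (a) are at most $\sum_v\Pr[E_v]$ and
$\E[D;D\ge2]\sum_v\Pr[E_v]$. Since $\E[D;D\ge2]\le2(\E D-1)$, it suffices to
show that, for each fixed value of $w$,
\begin{equation}\label{Ev}
\Pr[E_v\mid w]\le\Pr[T<m]\,\Pr[1\tovia v]+\E\ell_m/M .
\end{equation}

Suppose $R_v(w)=R$ with $v\notin R$. Then $R=R(w)$ is closed in $H$, so any path
from $1$ to $v$ avoids $R$. The existence of such a path is independent of the
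event $\{R(w)=R\}$. Summing over $R$ with $|R|<m$ gives the first term of
(\ref{Ev}).

Suppose instead that $v\in R_v(w)$ and $|R_v(w)|<m$. Explore from $w$ as above,
but never examine $v$. This again yields independent exchangeable sets
$\Gamma_i$, now in $[N]\setminus\{w\}$. The exploration ends at time
$t=|R_v(w)|-1<m$, with $Z_t=1$ and $v$ discovered. Hence
$v\in\bigcup_{i\le\ell_m}\Gamma_i$. This union is an exchangeable set with at
most $\ell_m$ elements, which gives the second term.

(b) We claim that
\[
\Pr[Z_j\le1\mbox{ for some }j\in[t,m_0]]\le(1+\pi/8)^{-t},\qquad t\ge1.
\]
Take $k=\lfloor M/2\rfloor$, so that $1/2\le y\le1$. If $q_k=0$ then $D>M/2$,
and the event is impossible. Otherwise, $i/(M-i)\le\pi/4$ for $i\le m_0$. So
(\ref{half}) and (\ref{Wdef}) give $W_k(j)\ge(1+\pi/8)^j$ for $j\le m_0$, and
Lemma \ref{lemwald} proves the claim. Summing over $t$ bounds $\E\ell_{m_0}$.

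Finally, $T=t+1$ requires that $Z_t=1$ and that the nonempty set $\Gamma_{t+1}$
lies in the $t$-element set $\bigcup_{i\le t}\Gamma_i$. Therefore
$\Pr[T<m_0]\le\sum_t(t/M)(1+\pi/8)^{-t}$.
\end{proof}

Now consider a sequence of such digraphs $H$. In statements about $H$ alone,
$\mu>1$ denotes a number attached to $H$, and $\eps,\rho,\gamma$ are computed
from this number. We use two sets of hypotheses.
\begin{itemize}
\item[(H1)] $\E D\le\mu=O(1)$ and $N\rho^2\to\infty$.
\item[(H2)] $\pi\ge c\rho$, and $e_k\sim\eps$ for some integers $k=o(N)$ with
$k\rho^2\to\infty$.
\end{itemize}

Assume (H1), and let $f(u):=\mu u+\log(1-u)$. Then $f(0)=f(\rho)=0$,
$f'(\rho)=-1/\gamma$ and $f''\le-1$. By concavity,
\begin{equation}\label{fbound}
\frac{u(\rho-u)}2\le f(u)\le\frac{\rho-u}{\gamma}\quad(u\le\rho),\qquad
f(u)\le-\frac{u(u-\rho)}2\quad(u\ge\rho).
\end{equation}
Let $k=o(N)$. Expand the logarithms in (\ref{Wdef}) and replace sums by
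integrals. Uniformly for $u=t/M\le\min\{2\rho,(1+\rho)/2\}$, this gives
\begin{align}
\log W_k(t)={}&yM\big[f(u)-u(\eps-e_k)\big]\nonumber\\
&+\frac{y^2M}{2}\Big[ue_k^2-\int_0^u\frac{z^2\,dz}{(1-z)^2}\Big]
+O(y+y^3N\rho^4)\label{fine}\\
={}&k\big[f(u)-u(\eps-e_k)+o(\rho^2)\big].\label{coarse}
\end{align}
Since $\rho/(1-\rho)\ge\eps\ge e_k$, (\ref{Wdef}) also shows that
\begin{equation}\label{mono}
W_k(t)\mbox{ is nonincreasing for }t\ge\rho M .
\end{equation}
Set $u_T:=(T-1)/M$. Since $q_1\ge1-\mu/M$, Lemma \ref{lemwald} with $k=1$ gives
\begin{equation}\label{kone}
\E e^{f(u_T)}\ge1-O(1/N).
\end{equation}
For a set $V$ of vertices, write $\ex(V):=\sum_{v\in V}(D_v-1)$. The
{\em excess} of a digraph is its number of arcs minus its number of vertices.

\begin{lemma}\label{lemcompare}
Assume {\rm (H1)} and {\rm (H2)}. Then $T/(\rho N)\toP1$, and
\[
L_1=T+O_P(1/\rho),\qquad L_2=O_P(1/\rho),\qquad A_1-L_1=\ex(R(1))+O_P(1).
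\]
If also $\E[D(D-1)]=O(\rho)$, then the core has $T+O_P(1/\rho)$ vertices and
excess $\ex(R(1))+O_P(1)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2)$ and let $m=(1-\eta)\rho M$. We have $m_0\ge c\rho N$. With
$k$ as in (H2), (\ref{fbound}) and (\ref{coarse}) show that $W_k(t)\to\infty$
uniformly on $[m_0,m]$. By Lemmas \ref{lemwald} and \ref{lemsmall}(b),
\[
\Pr[T<m]\to0,\qquad \E\ell_m=o(\rho N).
\]
As $\eta$ is arbitrary, $\E(\rho-u_T)^+=o(\rho)$. By (\ref{fbound}) it follows
that $\E(e^{f(u_T)}-1)^+=o(\rho^2)$. Then (\ref{kone}) gives
$\E(1-e^{f(u_T)})^+=o(\rho^2)$. For $u\ge\rho$ we have
$1-e^{f(u)}\ge\rho(u-\rho)/4$. Hence $T/(\rho N)\to1$ in mean, and so
\begin{equation}\label{thetas}
\Theta_m=o(\rho N),\qquad\Theta_{m_0}=O(1/\rho).
\end{equation}

By (\ref{pois}) we can now fix $\eta$ so small that
\begin{equation}\label{subcrit}
\mu(N-m)/M\le1-c\rho .
\end{equation}
Call a closed set $R$ {\em good} if $\cC(R):=R\setminus S_m$ is a single strong
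component, has at least $m/2$ vertices, and reaches all of $R$. Then $|R|\ge m$.
Whether $R$ is good depends only on the arcs out of its vertices.

Condition on a given set $R$ being good. The arcs out of the other vertices keep
their original law. A cycle through a vertex outside $R$ avoids $R$, and so does
a path ending outside $R$. A given path or cycle with $j$ arcs outside $R$ is
present with probability at most $(\mu/M)^j$. Also the event $\{1\tovia v\}$
does not involve the arcs out of $v$. By (\ref{subcrit}), the following bounds
hold in conditional expectation:
\begin{itemize}
\item[(i)] $O(1/\rho)$ vertices outside $R$ lie on cycles;
\item[(ii)] $|R(1)\setminus R|=O(1/\rho)$ and $\ex(R(1)\setminus R)=O(1)$.
\end{itemize}
If $R'\ne R$ is also good, then $\cC(R')$ is disjoint from $R$. Indeed a common
vertex would lie in $\cC(R)$, forcing $\cC(R')=\cC(R)$ and $R'=R$. By (i), such
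an $R'$ exists with conditional probability $O(1/(\rho m))=o(1)$. So for large
$N$,
\[
\sum_R\Pr[R\mbox{ is good}]\le2\sum_R\Pr[R\mbox{ is the only good set}]\le2 .
\]
Consequently the bounds (i) and (ii) hold in unconditional expectation after
summing over all good sets.

By (\ref{thetas}), whp $T\ge m$ and $|R(1)\cap S_m|<\min(m_0,m/2)$. Work on this
event. Choose $v\in R(1)\setminus S_m$ with $|R(v)|$ minimal, and put $R=R(v)$.
Each $z\in R\setminus S_m$ has $R(z)=R$ by minimality, so $R$ is good. Write
$\cC=\cC(R)$. If $z\in R\setminus\cC$, then $R(z)\subseteq R(1)\cap S_m$, so
$z\in S_{m_0}$. By Lemma \ref{lemsmall}(a) and (\ref{thetas}),
$|R\setminus\cC|=O_P(1/\rho)$. With (i) and (ii), this shows that
$T-|\cC|=O_P(1/\rho)$, and that the largest strong component other than $\cC$
has $O_P(1/\rho)$ vertices. So whp $\cC$ is the largest, and
\[
\ex(R(1))-(A_1-L_1)=\ex(R(1)\setminus R)+\ex(R\setminus\cC)
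+\#\{\mbox{arcs from $\cC$ to $R\setminus\cC$}\}.
\]
The first term is $O_P(1)$ by (ii). The sum of the other two is at most the
number of arcs counted in Lemma \ref{lemsmall}(a) at level $m_0$, which is
$O_P(1)$.

Finally, let $\beta^*:=\E[D(D-1)]=O(\rho)$. The core of $H$ consists of the
vertices reachable from a cycle. It is a closed set $R\cup V$, with $V$ disjoint
from $R$, so its excess is $\ex(R)+\ex(V)$. Each vertex of $V$ lies on a cycle
outside $R$, or is the end of a path leaving such a cycle. There are at most
$j(N-m)^j$ configurations of the second kind with $j$ vertices. Given that $R$
is good, each is present with probability at most $2\beta^*(\mu/M)^j$. Their
expected number is thus $O(\beta^*/\rho^2)=O(1/\rho)$, and their ends contribute
$O(\eps/\rho)$ to the conditional mean of $\ex(V)$. Since
$\E[D_v-1;\,v\to w]=\beta^*/M$, the vertices on cycles contribute
$O(\beta^*/\rho)$. Summing over good sets as before gives $|V|=O_P(1/\rho)$ and
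$\ex(V)=O_P(1)$.
\end{proof}

\begin{lemma}\label{lemlaplace}
Assume {\rm (H1)} and {\rm (H2)}, and let $c\sqrt N\le a=o(\rho N)$. Suppose
that for every $\theta>0$ and all integers $k\sim\theta\gamma N/a$,
\begin{equation}\label{psi}
\rho k(\eps-e_k)+\frac{\rho k^2}{2N}\Big(\frac1{1-\rho}-\mu^2\Big)\to\Psi(\theta),
\end{equation}
where $\Psi$ is finite and $\Psi(0+)=0$. Then $(T-\rho N)/a\tod X$, where
$\E e^{-\theta X}=e^{\Psi(\theta)}$ for $\theta>0$.
\end{lemma}

\begin{proof}
For such $k$ we have $y\to0$, $y^2N\rho^2=O(1)$ and $k\rho^2\to\infty$. The
second term in (\ref{psi}) is bounded, hence so is the first, and
$e_k\sim\eps$. By (\ref{fine}), $\log W_k(t)=yMf(u)+O(1)$ in the range stated
there. The same holds with $2k$ in place of $k$, and $y_{2k}\ge2y_k$. Since
$f\ge0$ on $[0,\rho]$, these facts and (\ref{mono}) give
\[
W_k(t)^2\le C(1+W_{2k}(t)),\qquad0\le t\le M .
\]
By Lemma \ref{lemwald}, $W_k(T-1)$ is therefore bounded in $L^2$.

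By Lemma \ref{lemcompare}, choose $\eta_n\to0$ so that
$E_n:=\{|u_T-\rho|\le\eta_n\rho\}$ holds whp. Since $q_k\to1$, Lemma
\ref{lemwald} and the $L^2$ bound give $\E[W_k(T-1);E_n]\to1$. Let
$X_n:=-\gamma Mf(u_T)/a$ on $E_n$, and $X_n:=0$ otherwise. We have
\[
\int_0^\rho\frac{z^2\,dz}{(1-z)^2}-\rho\eps^2=\rho\Big(\frac1{1-\rho}-\mu^2\Big).
\]
So (\ref{fine}) and (\ref{psi}) give, uniformly on $E_n$,
\[
\log W_k(T-1)=-\theta_nX_n-\Psi(\theta)+o(1),\qquad\theta_n:=ya/\gamma\to\theta .
\]
Thus $\varphi_n(\theta_n)\to e^{\Psi(\theta)}$, where
$\varphi_n(x):=\E e^{-xX_n}$.

The $\varphi_n$ are convex and nonnegative. As $\theta$ was arbitrary, they are
locally uniformly bounded on $(0,\infty)$, and hence locally uniformly
Lipschitz. So $\varphi_n(\theta)\to e^{\Psi(\theta)}$ for all $\theta>0$. The
variables $e^{-X_n}$ are then tight, and any limit point $V$ satisfies
$\E V^\theta=e^{\Psi(\theta)}$. Since $\Psi(0+)=0$, we have $V>0$ almost surely.
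By uniqueness of Laplace transforms, $X_n\tod X$. Finally,
$f(u)=-(1+o(1))(u-\rho)/\gamma$ for $u\sim\rho$, so
$(T-\rho N)/a=X_n+o_P(1)$.
\end{proof}

We return to the original digraph, with $\mu,\eps,\rho,\gamma$ referring to
$F_n$. Suppose $(F_n)$ is regular and $\nu\rho^2\to\infty$. Then
$\delta\asymp\rho$, and Lemma \ref{lemN} applies. Call a deterministic sequence
of values of $N$ {\em typical} if $\zeta$ is bounded along it. A conditional
limit statement that holds for every typical sequence holds uniformly for
bounded $\zeta$. It therefore holds unconditionally, and if the limit law does
not depend on the sequence, the limit is independent of that of $\zeta$.

Condition on typical $N$. By Lemmas \ref{lemhit} and \ref{lemprune}, and
(\ref{lamexp}),
\begin{equation}\label{ek}
1+e_k=\lambda_k/\lambda_M,\qquad\lambda_M=1-(\zeta+o(1))\nu^{-1/2}.
\end{equation}
For $k=\lfloor M/2\rfloor$, (\ref{ident}) and (\ref{scale}) give
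$\lambda(k/n)-\lambda(M/n)\ge(1/2-o(1))\delta$. By Lemma \ref{lemhit} and
(\ref{half}),
\begin{equation}\label{pibound}
\pi\ge c\rho .
\end{equation}

Suppose also that $\mu$ is bounded. Attach to $H$ the number
$\hat\mu:=\mu/\lambda_M\ge\E D$, and compute $\hat\eps,\hat\rho,\hat\gamma$ from
it. Then
\begin{equation}\label{muhat}
\hat\mu=\mu+(\mu\zeta+o(1))\nu^{-1/2}=\mu+o(\rho).
\end{equation}
By (\ref{pois}), we have $\hat\eps\sim\eps$, $\hat\rho\sim\rho$ and
$\hat\gamma\sim\gamma$, so (H1) holds. Also
\begin{equation}\label{centre}
\hat\rho N-\rho\nu=\rho(N-\nu)+N(\hat\rho-\rho)=(\chi\zeta+o(1))\sqrt\nu,
\end{equation}
with $\chi=O(1)$. By Lemma \ref{lemhit},
\begin{equation}\label{defect}
k(\hat\eps-e_k)\sim n\,r(k/n)\qquad\mbox{whenever }k\to\infty,\ k\le M .
\end{equation}
Since $d\rho/d\mu\asymp1$, condition (\ref{hub}) says that
$\mu-\lambda(s_n)=o(\rho)$. By (\ref{scale}), this is equivalent to
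\begin{equation}\label{hub2}
n\rho\,r(Bs_n)\to0\qquad\mbox{for one, and hence every, }B>0 .
\end{equation}
If so, take $k=\lceil B/\rho^2\rceil$ with $B\to\infty$ slowly. Then
(\ref{pibound}) and (\ref{defect}) give (H2).

\begin{proof}[Proof of Theorem \ref{thgen}]
The quantity $1/(1-\rho)-\mu^2$ is the variance of $1/(1-U)$ for $U$ uniform on
$[0,\rho]$. So the square bracket in $K_n$ is nonnegative, and by (\ref{pois})
it is bounded. By (\ref{ident}) and (\ref{scale}),
$K_n(\theta)\ge\nu\rho\eps\gamma^2\theta^2\ge c\nu\theta^2$, whence
$a_n\ge c\sqrt\nu$. By (\ref{hub2}), $K_n(B/(\nu\rho))\to0$ for every $B$, whence
$a_n=o(\nu\rho)$. We may assume that $(1-\sigma)\chi^2\nu/a_n^2$ has a finite
limit $w$.

Condition on typical $N$, and let $k\sim\theta\hat\gamma N/a_n$. By
(\ref{scale}), (\ref{muhat}) and (\ref{defect}), the left side of (\ref{psi}),
computed from $\hat\mu$, equals
\[
n\rho\,r(\sigma\gamma\theta/a_n)
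+\frac{\nu\theta^2}{2a_n^2}\rho\gamma^2\Big(\frac1{1-\rho}-\mu^2\Big)+o(1).
\]
This tends to $\Psi(\theta):=K(\theta)-w\theta^2/2$. By convexity
$K(\theta)\le\theta K(1)$ for $\theta\le1$, so $\Psi(0+)=0$. Since
$1/\rho=o(a_n)$, Lemmas \ref{lemcompare} and \ref{lemlaplace} show that
$(L_1-\hat\rho N)/a_n$ has a conditional limit law with transform $e^\Psi$. By
(\ref{centre}) and Lemma \ref{lemN}, $(\hat\rho N-\rho\nu)/a_n\tod\cN(0,w)$.
The two limits are independent, and their sum has transform $e^K$.

For the last assertion, note that $K_n$ is continuous on $[0,1/\gamma]$, with
$K_n(0)=0$ and $K_n(1/\gamma)\ge\nu\rho\eps\to\infty$. So we can solve
$K_n(1/a_n)=1$, and $a_n/\gamma\ge c\rho\sqrt\nu\to\infty$. By (\ref{scale}),
for fixed $\theta$ and large $n$, the value $K_n(\theta/a_n)$ lies between
$\theta$ and $\theta^2$. Helly's selection theorem completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thfixed}, \ref{thrange} and \ref{thlln}}

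We need two more lemmas about digraphs $H$ without sinks. The first deals with
unbounded means, and the second with the number of arcs.

\begin{lemma}\label{leminf}
Suppose $\pi\ge c$, and $e_k\to\infty$ for some integers $k\to\infty$. Then
$L_1/N\toP1$, $L_1=T+O_P(1)$ and $L_2=O_P(1)$.
\end{lemma}

\begin{proof}
We have $1+e_k\le\E\min(D,M/k)$. Fix $B\ge2$, and let $b$ be the least integer
with $\E\min(D,b)\ge B$. Then $2\le b\le\lceil M/k\rceil=o(N)$. Let each vertex
$v$ keep $\min(D_v,b)$ of its arcs, chosen uniformly. The resulting subgraph
satisfies (H1) with $\mu=\E\min(D,b)\in[B,B+1]$. It satisfies (H2) because its
$e_j$ equals $\mu-1-o(1)$ whenever $jb=o(N)$. By Lemma \ref{lemcompare},
$L_1\ge(\rho(B)-o_P(1))N$. As $B$ is arbitrary, $L_1/N\toP1$.

By symmetry, whp vertex $1$ lies in the largest strong component $\cC$. Then
$R(1)\setminus\cC$ is closed, and whp it has fewer than $m_0$ vertices, so it
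lies in $S_{m_0}$. By Lemma \ref{lemsmall}, its size is $O_P(1)$. Given $R(1)$,
the expected number of other vertices on cycles is at most
$\sum_{j\ge2}(U_T\,\E D/M)^j$. Whp $U_T\le U_{\lceil M/2\rceil}$, and
\begin{equation}\label{EU}
\E U_t=Mq_1^t\le M\exp(-t\,\E D/M).
\end{equation}
Since $\E D\to\infty$, we get $U_T\,\E D/M\toP0$. So whp there is no cycle
outside $R(1)$.
\end{proof}

\begin{lemma}\label{lemjoint}
Suppose $\mu=\E D>1$ is bounded and $N\rho^2\to\infty$. Suppose that
\begin{equation}\label{UI}
\E[D(D-1);D>x]\le\eps\,\omega(x),\qquad x\ge0,
\end{equation}
for a fixed bounded function $\omega$ with $\omega(x)\to0$ as $x\to\infty$. Then
{\rm (H2)} holds. With $\tau:=\Var D$ and $Y:=\sum_{v\in R(1)}(D_v-\mu)$, the
vector $N^{-1/2}(T-\rho N,\,Y/\rho)$ is asymptotically normal, with mean zero
and covariance matrix
\[
\begin{pmatrix}\rho\gamma^2\tau+\rho\gamma&\gamma\tau\\
\gamma\tau&\tau/\rho\end{pmatrix}.
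\]
\end{lemma}

\begin{proof}
The matrix is bounded, and we may assume it converges to $(s_{ij})$. From
$\eps\le x\pi+\eps\omega(x)$ we get $\pi\ge c\rho$. Let $k\to\infty$ with
$k=o(N)$, and let $J$ count the arcs from a vertex into a given set of $k$
others. Then $\E(J-1)^+=(\eps-e_k)k/M$. Given $D=d$, the mean of $(J-1)^+$ is at
most $\binom d2(k/M)^2$, and is asymptotic to this for fixed $d\ge2$. By
(\ref{UI}),
\[
\eps-e_k=\frac{k}{2N}\big(\E[D(D-1)]+o(\eps)\big).
\]
So (H2) holds. As $\E[D(D-1)]+1/(1-\rho)-\mu^2=\tau+1/\gamma$, Lemma
\ref{lemlaplace} with $a=\sqrt N$ gives
\begin{equation}\label{Tclt}
N^{-1/2}(T-\rho N)\tod\cN(0,s_{11}).
\end{equation}

Next, $Y=\sum_{i\le T}(|\Gamma_i|-\mu)$ and $T/(\rho N)\toP1$. By Kolmogorov's
inequality, replacing $T$ by $\lfloor\rho N\rfloor$ changes this sum by
$o_P(\rho\sqrt N)$. By (\ref{UI}) and Lindeberg's theorem,
$Y/(\rho\sqrt N)\tod\cN(0,s_{22})$. We may thus assume that the vector converges
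in distribution to some $(X_1,X_2)$.

We identify the limit by exponential tilting. Fix $\theta>0$, and put
$z=\theta/(\rho\sqrt N)\to0$ and $\psi(x)=\log\E e^{-x(D-\mu)}$. By (\ref{UI}),
$\psi''=\tau+o(\eps)$ uniformly on $[0,z]$. Tilt the law of $D$ by $e^{-zD}$.
The new law has mean $\mu-z(\tau+o(\eps))$ and variance $\tau+o(\eps)$, and it
satisfies the hypotheses of the lemma. Apply (\ref{Tclt}) to it, and use
$d\rho/d\mu=\rho\gamma$. Under the tilted law, $N^{-1/2}(T-\rho N)$ then
converges to $\cN(-\theta s_{12},s_{11})$.

The likelihood ratio for $(\Gamma_1,\ldots,\Gamma_T)$ is
$\exp(-zY-T\psi(z))$. It converges in distribution, jointly with the vector, to
$\exp(-\theta X_2-\theta^2s_{22}/2)$. This limit has mean $1$, so the likelihood
ratios are uniformly integrable. Hence for real $t$,
\[
\E e^{itX_1-\theta X_2}=\exp\big(\theta^2s_{22}/2-it\theta s_{12}-t^2s_{11}/2\big).
\]
Analytic continuation in $\theta$ gives the result.
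\end{proof}

\begin{proof}[Proof of Theorem \ref{thrange}]
Uniform integrability and $\liminf\beta>0$ give $g(1)=\Pr[\xi\ge2]\ge c$. Also
$r(s)\le\beta s^2/2$. By (\ref{ident}) and (\ref{scale}),
\[
c\sigma\le\delta\le\eps\le\beta\sigma/2 .
\]
So $(F_n)$ is regular, $\nu\rho^2\asymp n\eps^3$, the matrix $\Sigma$ is bounded,
and $\Sigma_{11}\ge\rho\gamma\ge c$. (Note that $\tau\ge0$, being the variance of
$B_\sigma$ given $B_\sigma\ge1$.) If $n\eps^3$ is bounded along a subsequence,
then $L_1\ge0$ bounds the normalised variable below by a constant. It cannot
then converge to $\cN(0,1)$.

Suppose $n\eps^3\to\infty$, and condition on typical $N$. Let $J$ count the arcs
of the original digraph from a vertex into a given set of $M$ others. Then $D$
has the law of $J$ given $J\ge1$, and $\Pr[J\ge1]\sim\sigma$. Given $\xi=d$, we
have $J\le d$. The conditional mean of $J(J-1)$ is at most $d(d-1)(M/n')^2$, and
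is asymptotic to $d(d-1)\sigma^2$ for fixed $d\ge2$. Therefore
\[
\E[D(D-1);D>x]\le C\sigma\,\E[\xi^2;\xi>x],\qquad\E[D(D-1)]\sim\sigma\beta .
\]
Also $0\le\mu-\lambda_1\le\E\xi^2/n'$, so $\E D=\hat\mu+O(1/n)$. Thus
(\ref{muhat}) and (\ref{centre}) remain true if we redefine $\hat\mu$ to be
$\E D$. Lemma \ref{lemjoint} then applies, with $\Var D=\tau+o(\eps)$.

By Lemma \ref{lemcompare}, $L_2=O_P(1/\eps)$, and
\begin{align*}
L_1-\rho\nu&=(T-\hat\rho N)+(\chi\zeta+o_P(1))\sqrt\nu,\\
A_1-\mu L_1&=Y+(\hat\mu-\mu)T+O_P(1)=Y+(\mu\zeta+o_P(1))\rho\sqrt\nu .
\end{align*}
The same expansions hold for the core. Lemmas \ref{lemN} and \ref{lemjoint}
supply the two summands of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlln}]
We may assume $\mu\to\mu_\infty\in[1,\infty]$. Suppose (\ref{hub}) holds, and
condition on typical $N$. If $\mu_\infty<\infty$, we have verified (H1) and
(H2), and Lemma \ref{lemcompare} gives both conclusions. If $\mu_\infty=\infty$,
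then (\ref{hub}) says that $\lambda(s_n)\to\infty$. By (\ref{scale}), Lemma
\ref{lemhit} and (\ref{ek}), $e_k\to\infty$ for slowly growing $k$. In view of
(\ref{pibound}), Lemma \ref{leminf} applies.

Conversely, suppose $L_1/(\nu\rho)\toP1$. Then the same holds conditionally on
some typical sequence $N$, which we fix. In particular
$\E L_1\ge(1-o(1))\rho N$.

Suppose first that $\mu_\infty=1$. We use (\ref{coarse})--(\ref{kone}) with
$\hat\mu$; these need only (H1). The set of other vertices that reach vertex $1$
is independent of the arcs out of $1$, and has mean size $\E T-1$. So vertex $1$
lies on a cycle with probability at most $\hat\mu\,\E u_T$. It follows that
$\E u_T\ge(1-o(1))\rho$. On the other hand,
\[
e^{f(u)}=(1-u)e^ue^{\hat\eps u}\le1-u^2/2+\hat\eps e^{\hat\eps}u .
\]
As $2\hat\eps\sim\rho$, (\ref{kone}) gives
$\E u_T^2\le(1+o(1))\rho\,\E u_T+o(\rho^2)$. The two estimates together imply
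$\E(u_T-\rho)^2=o(\rho^2)$.

Now take $k=\lceil\rho^{-2}\rceil$. By (\ref{coarse}) and (\ref{mono}), $W_k$ is
bounded, and $W_k(T-1)=\exp(-\rho k(\hat\eps-e_k)+o_P(1))$. Its mean is
$q_k\to1$. Hence $\rho k(\hat\eps-e_k)\to0$, which by (\ref{defect}) is
(\ref{hub2}).

Suppose next that $\mu_\infty>1$ and that (\ref{hub}) fails. We may assume that
$\lambda(s_n)$ has a limit smaller than $\mu_\infty$. By Lemma \ref{lemhit} and
(\ref{ek}), $\limsup M(1-q_j)<j\mu_\infty$ for some large fixed $j$. Passing to
a subsequence, $M(1-q_k)$ has a finite limit $l_k\in[k,k\mu_\infty]$ for each
$k$, with $l_j<j\mu_\infty$.

Let $T'$ be the number of vertices of $H$ that reach vertex $1$, and explore
them backwards, one at a time. At step $k$, each undiscovered vertex stays
undiscovered with probability $q_k/q_{k-1}$, independently. Let $\Pi$ be a unit
rate Poisson process. By Poisson approximation, for fixed $b$,
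\[
\Pr[T'>b]\to\Pr[\Pi(l_k)\ge k\mbox{ for all }k\le b].
\]
Since $\E L_1\le b+N\Pr[T'>b]$, we get
\[
\limsup\E L_1/N\le\Pr[\Pi(l_k)\ge k\mbox{ for all }k]<\rho(\mu_\infty),
\]
which is a contradiction. The strict inequality is clear if
$\mu_\infty=\infty$. Otherwise $\rho(\mu_\infty)$ is the probability that
$\Pi(k\mu_\infty)\ge k$ for all $k$. With positive probability, this event
occurs together with $\Pi(1)=\Pi(l_j)=j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfixed}]
A constant sequence is regular, and it satisfies (\ref{hub}) because
$\lambda(0+)=\mu$. So $L_2=O_P(1)$ by Theorem \ref{thlln}. Case (a) follows from
Theorem \ref{thrange}.

Suppose $\mu<\infty=\E\xi^2$, and choose $a_n$ with $K_n(1/a_n)=1$. By Fatou's
lemma $r(s)/s^2\to\infty$ as $s\to0$, so $a_n/\sqrt n\to\infty$. By Theorem
\ref{thgen}, $(L_1-n\sigma\rho)/a_n$ has a subsequential limit $X$ with
$\E e^{-X}=e$. As $X$ is not identically zero, $n^{-1/2}(L_1-n\sigma\rho)$ is
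not tight.

Now let $\mu=\infty$, so that $\rho=1$. By Lemma \ref{lemN},
$n^{-1/2}(N-n\sigma)\tod\cN(0,\sigma(1-\sigma)/\delta^2)$, and whp $L_1\le N$.
Two ordered variables with the same finite mean are almost surely equal. Hence
$n^{-1/2}(L_1-n\sigma)$ has a centred normal limit if and only if
$N-L_1=o_P(\sqrt n)$, and the variance is then as stated. Condition on typical
$N$. By (\ref{ek}), $\E D=(1+O(n^{-1/2}))\lambda_1$.

Suppose (b) holds. Since $h_1\ge h(1/n)$, we have
$\E D-\frac12\log n\to\infty$. By Lemma \ref{leminf}, whp $T\ge M/2$. So by
(\ref{EU}), whp $N-T=U_T\le U_{\lceil M/2\rceil}\le n^{3/4}$. Therefore whp
$N-T\le U_{\lceil N-n^{3/4}\rceil}$, which is $o_P(\sqrt n)$ by (\ref{EU}) again.
As $L_1=T+O_P(1)$, this suffices.

Suppose (b) fails, and put $x_j:=\lambda(2^{-j})-\frac12\log2^j$. By the
monotonicity of $\lambda$, there is $C$ with $x_j\le C$ for infinitely many $j$.
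Infinitely many of these $j$ also satisfy $x_j\le x_{j-1}+1$. Otherwise, for
some $j_0$, downward induction would give $x_{j_0}\le C-(j-j_0)$ for arbitrarily
large $j$. Thus, along a subsequence,
\[
\lambda(1/n)\le\tfrac12\log n+C,\qquad
n\,g(2/n)/4\le\lambda(1/n)-\lambda(2/n)\le2 .
\]
It follows that $\E\min\{\xi(\xi-1)/n^2,1\}=O(1/n)$. In both models, this
expectation bounds $h_1-h(1/n')$ and $2h_1-h_2$ up to constant factors. Hence
$\E D\le\frac12\log n+O(1)$ and $q_2\le q_1^2(1+O(1/n))$. The number $I$ of
vertices of $H$ with indegree zero then satisfies
\[
\E I=Nq_1^M\ge c\sqrt n,\qquad\E[I(I-1)]\le N^2q_2^{N-2}=O((\E I)^2).
\]
By the Paley--Zygmund inequality, $\Pr[I\ge c\sqrt n/2]$ is bounded away from
zero. Since $N-L_1\ge I$, there is no centred normal limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPP}]
For $\cD(n,p)$ we have $\beta\to1$ and
$1-h(s)=\exp(-(1+\eps+O(1/n))s)$. So the mean is $1+\eps+O(1/n)$, and both
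survival probabilities equal $\rho(1+\eps)+O(1/n)\sim2\eps$. Also $\delta$,
$\tau$ and $1/\gamma$ are asymptotic to $\eps$. Thus $\chi\to4$ and
$(\Sigma_{11},\Sigma_{12},\Sigma_{22})\to(20,5,3/2)$. Let $(X_1,X_2)$ be the
limit in (\ref{joint}). Since $A_1-L_1=(\mu-1)L_1+(A_1-\mu L_1)$, the vector in
the corollary converges to $\sqrt2\,(X_1,X_1+2X_2)$. This has the stated
covariance matrix.

For $\cD(n,m)$, take $np_\pm=1+\eps\pm\eps^{-1/4}n^{-1/2}$. Couple the digraphs
so that whp $\cD(n,p_-)\subseteq\cD(n,m)\subseteq\cD(n,p_+)$. Replacing $p$ by
$p_\pm$ moves the two centring terms by $O(\eps^{3/4}\sqrt n)$ and
$O(\eps^{7/4}\sqrt n)$, which is negligible. The three cores are nested. Whp so
are the three giants, because $L_2(\cD(n,p_+))<L_1(\cD(n,p_-))$ and
$L_1(\cD(n,p_+))<2L_1(\cD(n,p_-))$. Among digraphs without sinks, both the order
and the excess increase under inclusion. The normalised upper and lower bounds
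are ordered and have the same limit law, so their difference tends to zero in
probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlin}]
Write $h_F$ for the function $h$ of the limit law. Then $h\to h_F$ uniformly on
$[\eta,1]$ for each $\eta>0$. If $F$ has mean at most $1$, then $h_F(s)<s$ on
$(0,1]$. Lemmas \ref{lemhit} and \ref{lemprune} do not use the assumption
$\mu>1$. By the first, and the monotonicity of $Q$, we have
$\sup_{k\ge\eta n}|Q(k)/n-h_F(k/n)|\toP0$. By the second, $N=o_P(n)$.

If $F$ has mean greater than $1$, then $\sigma\to\sigma(F)>0$ and
$\delta\ge\sigma g(1)\ge c$. So Theorem \ref{thlln} applies, with
$s_n\asymp1/n$. By (\ref{scale}), condition (\ref{hub}) is equivalent to
$\lambda(1/n)\to\mu_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corstable}]
Let $r_0,g_0$ be the functions $r,g$ for $\xi_0$. Then $r(s)=r_0(p_ns)$ and
$g(s)=g_0(p_ns)$. By the Abelian theorem for Laplace transforms
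\cite[Theorem 8.1.6]{BGT}, $r_0$ is regularly varying at $0$ with index
$\alpha$. By the monotone density theorem,
$g_0(s)=sr_0'(s)-r_0(s)\sim(\alpha-1)r_0(s)$ as $s\to0$. Hence $g_0\asymp r_0$
on $(0,1]$, so $\delta\asymp\eps$ and $(F_n)$ is regular.

Put $\Lambda=\nu\rho^2$, so that $n\rho\,r(\sigma)\asymp\Lambda$. Fix
$1<\alpha_1<\alpha<\alpha_2<2$. Potter's bounds give
\[
c\Lambda x^{\alpha_2}\le n\rho\,r(\sigma x)\le C\Lambda x^{\alpha_1},\qquad0<x\le1 .
\]
Taking $x=1/\Lambda$ gives (\ref{hub2}). Taking $x=\gamma/a_n$ gives $x\to0$ and
$\nu/a_n^2\asymp\Lambda x^2\to0$. Therefore $K_n(\theta/a_n)\to\theta^\alpha$,
and Theorem \ref{thgen} applies.
\end{proof}

\end{document}
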